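\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\nP}{{\mathbf P}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\al}{\alpha}
\newcommand{\hi}{{\mathrm{hi}}}

\begin{document}

\title[Low regularity gravity-capillary waves]{A short proof of low regularity well-posedness for two-dimensional deep gravity-capillary waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Wan states that two-dimensional gravity-capillary water waves are locally well-posed in $\cH^s$ for $s>1$, on the line and on the circle. We give a short, self-contained proof of this theorem and of its continuation criterion. One trilinear estimate replaces the explicit normal forms, and one energy controls both solutions and their differences.
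\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the Cauchy problem for a two-dimensional ideal fluid of infinite depth. The flow is irrotational, and the free surface moves under gravity $g\ge 0$ and surface tension, whose coefficient we normalize to $1$. Wan \cite{Wan} showed that this problem is locally well-posed half a derivative below the level at which the velocity is Lipschitz. We prove his theorem again, by an argument in which no normal form has to be computed.

\subsection{Water waves in holomorphic coordinates}
Let $\al$ range over $\R$ or $\T$. A function is \emph{holomorphic} if its spectrum lies in $\xi\le0$. Let $\nP$ be the Fourier multiplier with symbol $\frac12(1-\operatorname{sgn}\xi)$, and let $\bar\nP=I-\nP$. The unknowns are two holomorphic functions: $1+\W$ is the derivative of the conformal parametrization of the surface, and $R$ is the complex velocity. They solve the system of Ifrim and Tataru \cite{IT},
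\begin{equation}\label{e:WR}
\left\{
\begin{aligned}
&\W_t+b\W_\al+\frac{(1+\W)R_\al}{1+\bar\W}=(1+\W)\mathsf M,\\
&R_t+bR_\al-i\frac{g\W-\mathsf a}{1+\W}
+\frac{i}{1+\W}\nP\left[\frac{\W_\al}{J^{\frac12}(1+\W)}-\frac{\bar\W_\al}{J^{\frac12}(1+\bar\W)}\right]_\al=0,
\end{aligned}
\right.
\end{equation}
where $J=|1+\W|^2$ and
\[
b=2\Re\nP\Big[\frac{R}{1+\bar\W}\Big],\quad
\mathsf a=i\big(\bar\nP[\bar RR_\al]-\nP[R\bar R_\al]\big),\quad
\mathsf M=\frac{R_\al}{1+\bar\W}+\frac{\bar R_\al}{1+\W}-b_\al .
\]
We write $\cH^s$ for the space of holomorphic pairs in $H^{s+\frac12}\times H^s$. \emph{Smooth} means belonging to every $\cH^s$.

We work with the unknown
\[
u=(\rho-1,R),\qquad \rho=(1+\W)^{-\frac12}.
\]
Define the holomorphic functions
\[
B=\nP[R\bar\rho^2],\qquad F=B-\nP[\rho^2\bar R],\qquad G=\nP[R\bar R+2i\rho\bar\rho_\al-2i\rho_\al\bar\rho],
\]
so that $b=B+\bar B=F+\rho^2\bar R$. The first equation of \eqref{e:WR} then reads $\W_t+(F(1+\W))_\al=0$. In the second we have $\bar RR_\al+i\mathsf a=\nP[R\bar R]_\al$ and $\W_\al/(J^{1/2}(1+\W))=-2\rho_\al\bar\rho$. Hence \eqref{e:WR} is equivalent to the polynomial system
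\begin{equation}\label{e:poly}
\rho_t=\tfrac12\rho F_\al-F\rho_\al,\qquad R_t=-FR_\al-\rho^2G_\al+ig(1-\rho^2),
\end{equation}
which we abbreviate as $u_t=\mathcal N(u)$. These are Dyachenko's equations \cite{Dy}; see \cite[(2.8)--(2.16)]{DDLZ} for the form with surface tension. With $D_t=\partial_t+b\partial_\al$, the first equation is also
\begin{equation}\label{e:Dtrho}
D_t\rho=\tfrac12\rho\,(b_\al-\rho^2\bar R_\al).
\end{equation}

We call $u$ \emph{admissible} if the holomorphic extension of $\rho$ to the lower half-plane is bounded away from zero. By the maximum principle, this is an open condition in $L^\infty$, and it persists along a solution as long as $\inf_\al|\rho|>0$. All solutions below are admissible. In particular the real powers of $\rho$ are defined, and $\W=\rho^{-2}-1$ is holomorphic.

\subsection{Some historical results on 2D capillary water waves}
In the present notation, Alazard, Burq and Zuily \cite{ABZ} proved local well-posedness for $s>\frac32$ by a paradifferential symmetrization. On the line, Strichartz estimates lowered the threshold to $s>\frac{27}{20}$ in the work of de Poyferr\'e and Nguyen \cite{dPN}, and to $s>\frac54$ in that of Nguyen \cite{Ng}.

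Wan \cite{Wan} reached $s>1$ without dispersive estimates. He built on the modified energies of Hunter, Ifrim and Tataru \cite{HIT,IT}, and on the balanced cubic estimates of Ai, Ifrim and Tataru \cite{AIT}. His proof solves a dozen linear systems for the symbols of normal forms and energy corrections. It then adds a quartic energy, which requires an analysis of four-wave resonances, and it treats the linearized system by a separate construction. Wan and Yang \cite{WY} have since applied this approach to hydroelastic waves.

The closest precedent for our method is the work of Molinet, Pilod and Vento \cite{MPV} on dispersive perturbations of Burgers' equation, where the dispersion has constant coefficients. They build a cubic correction by dividing by the resonance function, and use only symbol bounds for the quotient. Lemma \ref{l:three} adapts this idea to variable coefficients.

\subsection{The main results}
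Fix a small $\epsilon>0$. The control norms of \cite{Wan} are
\[
\mathcal A_0=\|\W\|_{C^\epsilon}+\|R\|_{C^\epsilon},\qquad
\mathcal A_1=\|\W\|_{C^{1+\epsilon}}+\|R\|_{C^{\frac12+\epsilon}},
\]
where $C^r$ is the H\"older--Zygmund space. Their counterparts for $u$ are
\[
A_0=\|\rho\|_{C^\epsilon}+\|\rho^{-1}\|_{L^\infty}+\|R\|_{C^\epsilon},\qquad
A=1+\|\rho\|_{C^{1+\epsilon}}+\|R\|_{C^{\frac12+\epsilon}}.
\]
We state the energy estimate in integrated form.

\begin{theorem}\label{t:energy}
Let $s>1$, and let $u$ be a smooth solution of \eqref{e:poly} on $[0,T]$. Then
\begin{equation}\label{e:energy}
\|u(t)\|_{\cH^s}^2\le C\exp\Big(C\int_0^tA^2\,dt'\Big)\|u(0)\|_{\cH^s}^2,
\end{equation}
where $C$ depends only on $s$, $\epsilon$, $g$ and $\sup_{[0,T]}A_0$.
\end{theorem}

The main result is the following theorem, which is \cite[Theorem 1.3]{Wan}.

\begin{theorem}\label{t:main}
Let $s>1$, and let $(\W_0,R_0)$ belong to $\cH^s(\R)$ or $\cH^s(\T)$, with $\mathcal A_0$ small. Then there is $T>0$ for which the following hold.
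\begin{enumerate}
\item The system \eqref{e:WR} has a solution in $C([0,T];\cH^s)$ with these data, and its norm is $\lesssim\|(\W_0,R_0)\|_{\cH^s}$.
\item This solution is the unique limit of smooth solutions. If $s\ge\frac32$, it is unique in $C([0,T];\cH^s)$.
\item The map from data to solutions is continuous from a neighborhood of $(\W_0,R_0)$ in $\cH^s$ to $C([0,T];\cH^s)$.
\item The solution extends for as long as $\mathcal A_0$ stays bounded and $1+\mathcal A_1^2\in L^1_t$.
\end{enumerate}
\end{theorem}

The system is singular where $1+\W$ vanishes, so a bound for $\mathcal A_0$ is understood to include a bound for $(1+\W)^{-1}$. This convention is implicit in the constants of \cite{Wan}, for instance in Lemma 2.3 there. It is automatic while $\|\W\|_{L^\infty}$ stays below a fixed number less than $1$.

The proof rests on three observations.
\begin{itemize}
\item The system \eqref{e:poly} is built from two kinds of bilinear products. One product rule therefore gives its high frequency form, both for a solution and for a difference of solutions.
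\item Each dyadic piece of each function in \eqref{e:poly} splits into approximate solutions of $D_tf=\pm i|\rho|^3|D|^{3/2}f$. The space-time integral of a product of three such pieces gains half a derivative at the lowest frequency. This is exactly what the energy estimate lacks, and the precise form of the cubic terms plays no role.
\item An explicit weight turns the remaining terms into an energy flux between frequencies, which disappears when we integrate over a continuous Littlewood--Paley parameter.
\end{itemize}
We use no earlier result on water waves. The standard inequalities that we need are listed in Appendix \ref{s:app}.

\subsection{The organization of the article}
Section \ref{s:bounds} contains the bounds for the auxiliary functions and the high frequency form of the system. Section \ref{s:normal} proves the trilinear estimate. In Section \ref{s:energy} we prove Theorem \ref{t:energy} and the difference estimate together. Theorem \ref{t:main} is proved in Section \ref{s:lwp}. Every argument applies to both $\R$ and $\T$.

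\section{Water waves related bounds}\label{s:bounds}

Let $u\in C([0,T];\cH^s)$ be a solution, with $s>1$. After decreasing $\epsilon$, we assume $\epsilon<\min(\frac12,s-1)$, and we set $\delta=\epsilon/2$. Implicit constants may depend on $s,\epsilon,g$ and $\sup A_0$. We write $\|\cdot\|_p$ for the $L^p_\al$ norm and $D=-i\partial_\al$.

The Littlewood--Paley blocks of a function $X$ are denoted by $X_K$, $K=1,2,4,\dots$. For real $N\ge1$ let $S=S_N=\chi(D/N)$, where $\chi\in C_c^\infty(-10^{-3},10^{-3})$ is real, even and equal to $1$ near $0$. We put
\[
\varrho=S\rho,\qquad \beta=Sb,\qquad \cD=\partial_t+\beta\partial_\al,\qquad X^\hi=X-SX .
\]

\subsection{Sobolev and Zygmund bounds}
The \emph{basic functions} and their \emph{weights} are
\[
\begin{array}{c|ccccc}
\text{function}&\rho,\ \rho^2&R,\ B,\ F&\rho_\al,\ G&R_\al,\ B_\al,\ F_\al&\rho_{\al\al},\ G_\al\\ \hline
\text{weight}&0&1/2&1&3/2&2
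\end{array}
\]
The letters $X,Y$ denote basic functions, and $x,y$ their weights. The \emph{basic products} are those that occur in $\rho^2,B,F,G$ and \eqref{e:poly}. Each is either a holomorphic product $XY$, or a mixed product $\nP[X\bar Y]$ with $x+y\le1$. In a holomorphic product, neither factor can have a higher frequency than the output. Thus
\begin{equation}\label{e:structure}
\text{inputs of frequency $K\gg N$ contribute at frequency $N$ only if $x+y\le1$.}
\end{equation}

We treat three settings at once. Each specifies a variation $\tilde X$ of every basic function and an exponent $p$.
\begin{enumerate}
\item[(a)] $\tilde X=X(u)-X(0)$ and $p=\infty$.
\item[(b)] $\tilde X=X(u)-X(0)$, $p=2$, and $\sigma=s$.
\item[(c)] $\tilde X=X(u')-X(u)$, $p=2$, and $\sigma=-\frac12$, where $u,u'$ are two solutions in $C([0,T];\cH^s\cap\cH^{\frac32})$.
\end{enumerate}
In (c), constants may also depend on the $L^\infty_t\cH^s$ norms of $u$ and $u'$, so that $A\lesssim1$, and on an upper bound for
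\begin{equation}\label{e:L}
L=\sum_X\|X(u')-X(u)\|_{L^\infty_tH^{2-x}} .
\end{equation}
In all settings we write $v=(w,r)=(\tilde\rho,\tilde R)$.

In (a) let $k_N=AN^{-1-\epsilon}$. In (b) and (c) let
\[
k_N=N^{-\sigma-\frac12}e_N,\qquad
e_N=\sum_X\sum_K\min\Big(\frac NK,\frac KN\Big)^{\delta}K^{\sigma+\frac12-x}\|\tilde X_K\|_2 .
\]
Then $e_K\le\max(N/K,K/N)^\delta e_N$. In particular, $k_K\le(K/N)^\delta k_N$ for $K\ge N$ in every setting.

\begin{lemma}\label{l:size}
We have $\|\tilde X_K\|_p\lesssim K^xk_K$, except possibly for the lowest block of $B,F,G$ in setting (a). In settings (b) and (c),
\begin{equation}\label{e:env}
\int_1^\infty e_N^2\,\frac{dN}N\lesssim\|v\|_{\cH^\sigma}^2 .
\end{equation}
Moreover, for $V\in\{b,R,\bar R\}$,
\begin{equation}\label{e:osc}
|V(\al+h)-V(\al)|\lesssim\min(1,A|h|^{\frac12})+|h| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:tame}, the norms of $\rho^2$ in $C^{1+\epsilon}$, of $R\bar\rho^2$ in $C^{\frac12+\epsilon}$, and of $R\bar R$ and $\rho_\al\bar\rho$ in $C^\epsilon$ are $O(A)$. The operator $\nP$ is bounded in $L^\infty$ on each block with $K\ge2$. On the lowest block $\partial_\al\nP$ is bounded, since its kernel is $O(\langle\al\rangle^{-2})$. This proves the claim in (a). Since also $\|R\bar\rho^2\|_{C^\epsilon}\lesssim1$, it gives \eqref{e:osc}.

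In (b) and (c) the first claim holds by the definition of $e_N$. We have $\|\tilde X\|_{H^{\sigma+1/2-x}}\lesssim\|v\|_{\cH^\sigma}$, by \eqref{e:tame} and \eqref{e:tame2} in (b), and by \eqref{e:mult} in (c). Young's inequality then gives \eqref{e:env}.
\end{proof}

The exceptional blocks will never be estimated in $L^\infty$.

A \emph{monomial} is a function $m=m(\rho)=\rho^{j_1}\bar\rho^{j_2}$ with $j_1,j_2\in\R$. It is bounded, and its increments are $O(\min(|h|^\epsilon,A|h|))$. Together with \eqref{e:osc}, this gives
\begin{equation}\label{e:moll}
\begin{aligned}
\|m-Sm\|_\infty+N^{-1}\|Sm_\al\|_\infty&\lesssim\min(N^{-\epsilon},AN^{-1}),\\
\|V-SV\|_\infty+N^{-1}\|SV_\al\|_\infty&\lesssim\min(1,AN^{-\frac12}),\qquad V\in\{b,R,\bar R\}.
\end{aligned}
\end{equation}
In particular $\varrho$ is uniformly close to $\rho$ for large $N$. Then $m(\varrho)$ is defined and equals $m+O(A/N)$.

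\begin{lemma}\label{l:coeff}
We have
\begin{equation}\label{e:cet}
\|S(\rho^2)-\varrho^2\|_\infty\lesssim\min(1,A/N)^2,\qquad
\|\beta-SF-\varrho^2S\bar R\|_\infty\lesssim A/N .
\end{equation}
If $m$ is a monomial, then up to an error $O(A)$ in $L^\infty$, both $D_tSm$ and $\cD Sm$ are linear combinations of terms $m'SV_\al$, with $m'$ a monomial and $V\in\{b,R,\bar R\}$. In particular, $\|D_tSm\|_\infty\lesssim AN^{1/2}$.
\end{lemma}

\begin{proof}
Let $\phi$ be the kernel of $S$. As in \cite{CET}, we write the two differences in \eqref{e:cet} as
\[
\int\phi(h)\big(\rho(\al-h)-\varrho(\al)\big)^2dh,\qquad
\int\phi(h)\big(\rho^2(\al-h)-\varrho^2(\al)\big)\bar R(\al-h)\,dh,
\]
and the bounds follow. Next, $D_tSm=SD_tm+[b,S]m_\al$. The commutator is $O(A)$ by \eqref{e:osc}, and so is $(D_t-\cD)Sm$. By \eqref{e:Dtrho}, $D_tm$ is a linear combination of terms $m'V_\al$. Finally, an integration by parts gives
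\[
S(m'V_\al)-m'SV_\al=\int\partial_h\big[\phi(h)(m'(\al-h)-m'(\al))\big]\big(V(\al-h)-V(\al)\big)\,dh=O(A).\qedhere
\]
\end{proof}

\subsection{Leading terms of the equations}
Fix a large $N$. In this subsection, identities and $L^p$ bounds are understood after applying an arbitrary multiplier $q(D/N)$ with $q\in C_c^\infty(-4,-\frac14)$. We will multiply a few times by functions with spectrum in $|\xi|\le10^{-3}N$. This is harmless, because every statement holds equally on the larger interval $(-8,-\frac18)$.

\begin{definition}
The following terms are \emph{remainders of weight $j$}.
\begin{enumerate}
\item[(R0)] A function with $L^p$ norm $\lesssim A\min(A,N^{\frac12})N^{j-\frac32}k_N$.
\item[(R1)] For a basic product with $x+y=j$: the term $X^\hi Y^\hi$ in settings (a) and (b), and the terms $X^\hi\tilde Y$ and $\tilde XY^\hi$ in setting (c). For a mixed product the second factor is conjugated.
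\item[(R2)] The terms $SX\cdot\tilde Y$ and $S\bar X\cdot\tilde Y$, where $x\ge\frac32$ and $x+y=j$.
\end{enumerate}
We close this class under linear combinations and multiplication by $\varrho$ or $\bar\varrho$, which keep the weight, and under $\partial_\al$, which raises it by one. Equality modulo remainders is denoted by $\equiv$.
\end{definition}

\begin{lemma}\label{l:rem}
A remainder $\mathcal R$ of weight $j$ satisfies
\begin{equation}\label{e:crude}
\|\mathcal R\|_p\lesssim AN^{j-1}k_N .
\end{equation}
The products $S\bar R\cdot\mathcal R$ and $\varrho_\al\mathcal R$ are remainders of weights $j+\frac12$ and $j+1$. Modulo remainders of weight $x+y$, the basic products satisfy
\begin{equation}\label{e:product}
\widetilde{XY}\equiv SX\cdot\tilde Y+SY\cdot\tilde X,\qquad \widetilde{\nP[X\bar Y]}\equiv S\bar Y\cdot\tilde X .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{e:crude} is clear for (R0). For (R2) it follows from $\|SX\|_\infty\lesssim AN^{x-1}$. Up to conjugation and the exchange of $X$ and $Y$, a term (R1) is a sum of pieces of two kinds:
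\begin{equation}\label{e:pieces}
X_K\tilde Y_K\ \text{ with }K\gtrsim N,\qquad\text{and, in (c) only,}\qquad X_N\tilde Y_M\ \text{ with }M\ll N .
\end{equation}
Here a subscript denotes a smooth localization to frequencies of that order. By \eqref{e:structure}, the first kind contributes
\[
\sum_K\|X_K\|_\infty\|\tilde Y_K\|_p\lesssim\sum_KAK^{j-1-\epsilon}k_K\lesssim AN^{j-1}k_N .
\]
By Bernstein's inequality, the second contributes
\[
\sum_M\|X_N\|_2\|\tilde Y_M\|_\infty\lesssim\sum_MN^{x-s-\frac12}M^{y+\frac12}k_M\lesssim N^{j-s}k_N .
\]
This proves \eqref{e:crude}. Since $|SR|\lesssim1$ and $|\varrho_\al|\lesssim\min(A,N)$, both $S\bar R\cdot\mathcal R$ and $\varrho_\al\mathcal R$ are then of type (R0).

In (a) and (b), the rule for $XY$ follows from
\[
XY=SX\cdot Y+SY\cdot X-SX\cdot SY+X^\hi Y^\hi ,
\]
since the third term has no frequencies of order $N$. In (c) we have $\widetilde{XY}=X\tilde Y+\tilde XY+\tilde X\tilde Y$, so we need only check that $\tilde X\tilde Y$ is of type (R0). We estimate its higher frequency factor by \eqref{e:L} and the other by Bernstein's inequality. By \eqref{e:structure}, this gives
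\[
\sum_{K\gtrsim N}LK^{x-2}\sum_{M\le K}M^{y+\frac12}k_M\lesssim LN^{x+y-\frac32}k_N,
\]
and symmetrically in $X$ and $Y$. The proof for a mixed product is the same. In that case the product of $SX$ with the conjugate of $\tilde Y$ drops out, because its spectrum lies in $\xi\ge-10^{-3}N$.
\end{proof}

\begin{proposition}\label{p:system}
Let $c=\varrho\bar\varrho^2$ and $d=\bar\varrho(\varrho_\al\bar\varrho-\varrho\bar\varrho_\al)$. Modulo remainders of weights $\frac32$ and $2$ respectively,
\begin{equation}\label{e:system}
\cD w\equiv\tfrac12c\,r_\al-d\,r,\qquad \cD r\equiv2i\bar c\,w_{\al\al}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:cet}, replacing a coefficient $S(\rho^2)$ by $\varrho^2$ produces a term (R0). So \eqref{e:product} gives
\begin{equation}\label{e:aux}
\begin{gathered}
\widetilde{\rho^2}\equiv2\varrho w,\qquad \tilde B\equiv\bar\varrho^2r,\qquad \tilde F\equiv\bar\varrho^2r-2\varrho\,S\bar R\cdot w,\\
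\tilde G\equiv S\bar R\cdot r+2i\bar\varrho_\al w-2i\bar\varrho w_\al .
\end{gathered}
\end{equation}
Now apply \eqref{e:product} to \eqref{e:poly}. The terms with coefficients $SF_\al$, $SR_\al$ and $SG_\al$ are of type (R2), and the gravity term is of type (R0). Hence
\[
w_t\equiv\tfrac12\varrho\tilde F_\al-\varrho_\al\tilde F-SF\cdot w_\al,\qquad
r_t\equiv-SF\cdot r_\al-\varrho^2\tilde G_\al .
\]
Substituting \eqref{e:aux}, and writing $\beta'=SF+\varrho^2S\bar R$, we obtain
\begin{align*}
w_t+\beta'w_\al&\equiv\tfrac12c\,r_\al-d\,r-\varrho^2S\bar R_\al\cdot w+\varrho\varrho_\al S\bar R\cdot w,\\
r_t+\beta'r_\al&\equiv2i\bar c\,w_{\al\al}-\varrho^2S\bar R_\al\cdot r-2i\varrho^2\bar\varrho_{\al\al}w .
\end{align*}
The term $\varrho\varrho_\al S\bar R\cdot w$ is of type (R0), and the other three extra terms are of type (R2). By \eqref{e:cet}, replacing $\beta'$ by $\beta$ produces terms (R0).
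\end{proof}

\section{Normal form analysis}\label{s:normal}

The bound \eqref{e:crude} is half a derivative too weak for an energy estimate. In this section we recover the loss after integration in time.

\subsection{Approximate waves}
Let $\mu=|\rho|^3$ and $\cL=\mu|D|^{3/2}$.

\begin{definition}
A function $f(t,\al)$ is an \emph{$L^p$ wave of frequency $N$ and size $k=k(t)$} if $f=f^++f^-+f^0$, where $f^\pm\in C^1_tL^p$ have spectrum in $|\xi|\approx N$, and at each time
\[
\|f\|_p+\|f^\pm\|_p\lesssim k,\qquad \|f^0\|_p\lesssim AN^{-\frac12}k,\qquad
\|(D_t\mp i\cL)f^\pm\|_p\lesssim AN^{\frac12}k .
\]
Its \emph{amplitude} is $[f]=\|f^+\|_p+\|f^-\|_p$.
\end{definition}

If $N\lesssim1$, any $f$ with $\|f\|_p\lesssim k$ is a wave, with $f=f^0$.

\begin{lemma}\label{l:stable}
Waves of frequency $N$ and size $k$ are preserved by conjugation, by multiplication by $m(\rho)$ or $m(\varrho)$ for a monomial $m$, and by multipliers $q(D/N')$ with $q\in C_c^\infty$ and $N'\gtrsim N$. Translation by $h$ gives a wave of size $(1+N|h|)k$. These operations increase the amplitude by at most a constant factor.

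An $L^2$ wave with spectrum in $|\xi|\lesssim N$ is also an $L^\infty$ wave of size $N^{1/2}k$.
\end{lemma}

\begin{proof}
Conjugation exchanges the two signs. For multiplication, take $Sm\cdot f^\pm$ as the new components, with $S$ truncating at a sufficiently small multiple of $N$. The required bounds follow from \eqref{e:moll}, Lemma \ref{l:coeff} and the commutator estimate \eqref{e:comm}.

Translation by $h$ changes $b$ by $O(AN^{-1/2}(1+N|h|))$ and $\mu$ by $O(A|h|)$. It therefore adds an error $O(AN^{1/2}(1+N|h|)k)$ to the equation. A multiplier is an average of translations.

For the last claim, replace $b$ and $\mu$ by $Sb$ and $S\mu$ in $D_t\mp i\cL$. This costs $O(AN^{1/2}\|f^\pm\|_p)$ for both values of $p$. All functions then have spectrum in $|\xi|\lesssim N$, and Bernstein's inequality applies.
\end{proof}

\begin{lemma}\label{l:waves}
In each setting, and with the exception made in Lemma \ref{l:size}, the block $\tilde X_N$ is an $L^p$ wave of frequency $N$ and size $N^xk_N$. In setting (a) its amplitude is also $\lesssim N^{x-\epsilon}$.
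\end{lemma}

\begin{proof}
We may assume that $N$ is large. Let $\zeta=(\bar\rho/\rho)^{1/2}$, so that $|\zeta|=1$ and $\rho\bar\rho^2=\mu\zeta$. Let $z=|D|^{-1/2}r_N$. Apply the multipliers defining $w_N$ and $z$ to \eqref{e:system}, and recall that $\partial_\al=-i|D|$ on holomorphic functions. By \eqref{e:crude}, \eqref{e:moll} and \eqref{e:comm}, up to errors $O(AN^{1/2}k_N)$ in $L^p$,
\[
D_tw_N=-\tfrac i2\zeta\cL z,\qquad D_tz=-2i\bar\zeta\cL w_N .
\]
Put $w^*=\frac12S\zeta\cdot z$. By Lemma \ref{l:coeff} and \eqref{e:comm}, up to errors of the same order,
\[
D_t(w_N\mp w^*)=\pm i\cL(w_N\mp w^*).
\]
So $w_N$ and $w^*$ are waves of size $k_N$. By Lemma \ref{l:stable}, so is $z=2\bar\zeta w^*+O(AN^{-1}k_N)$. This proves the claim for $\rho$ and $R$.

For $\rho^2,B,F,G$ we use \eqref{e:aux} and Lemma \ref{l:stable}. The remainders, and the terms containing $S\bar R$ or $\bar\varrho_\al$, are $O(AN^{x-1/2}k_N)$ and go into $f^0$. The other basic functions are derivatives of these.

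In setting (a), $\|w_N\|_\infty+\|z\|_\infty\lesssim N^{-\epsilon}$. Every component $f^\pm$ was built from these functions, and the amplitude bound follows.
\end{proof}

\subsection{The trilinear estimate}

\begin{lemma}\label{l:three}
For $n=1,2,3$, let $f_n$ be a wave of frequency $N_n$ and size $\kappa_n$, with two of them in $L^2$ and one in $L^\infty$. Let $M=\min N_n$ and $K=\max N_n$. Then
\begin{equation}\label{e:three}
\Big|\int_0^t\!\!\int f_1f_2f_3\,d\al\,dt'\Big|\lesssim
\frac1{MK^{\frac12}}\sum_{t'\in\{0,t\}}[f_1][f_2][f_3](t')+\frac1{M^{\frac12}}\int_0^tA\,\kappa_1\kappa_2\kappa_3\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality, the components $f_n^0$ contribute at most the last term. We may thus assume that $f_n=f_n^{\pm_n}$ for some choice of signs, and that $N_1=M$. The integral vanishes unless $N_2\approx N_3\approx K$.

\emph{An approximate time derivative.} Let $\vartheta=S_K(\mu^{-1})$. Then
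\[
\frac d{dt}\int\vartheta f_1f_2f_3\,d\al=\int D_t(\vartheta f_1f_2f_3)+b_\al\vartheta f_1f_2f_3\,d\al .
\]
Only frequencies $\lesssim K$ of $b_\al$ contribute, and that part of $b_\al$ is $O(AK^{1/2})$. Also $D_t\vartheta=O(AK^{1/2})$ and $\vartheta\mu=1+O(A/K)$. The Leibniz rule therefore gives
\begin{equation}\label{e:timeder}
\frac d{dt}\int\vartheta f_1f_2f_3\,d\al=i\Lambda(f_1,f_2,f_3)+O(AK^{\frac12}\kappa_1\kappa_2\kappa_3),
\end{equation}
where $\Lambda$ is the constant coefficient trilinear form with symbol
\[
\Omega=\pm_1|\xi_1|^{\frac32}\pm_2|\xi_2|^{\frac32}\pm_3|\xi_3|^{\frac32},\qquad \xi_3=-\xi_1-\xi_2 .
\]

\emph{Division by $\Omega$.} In some order, the numbers $|\xi_n|$ are $\eta$, $\eta'$ and $\eta+\eta'$, with $\eta\le\eta'$. For every choice of signs,
\[
|\Omega|\ge(\eta+\eta')^{\frac32}-\eta'^{\frac32}-\eta^{\frac32}\ge\tfrac12\eta\,\eta'^{\frac12}\gtrsim MK^{\frac12}.
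\]
Moreover $|(M\partial_{\xi_1})^{j_1}(K\partial_{\xi_2})^{j_2}\Omega|\lesssim|\Omega|$ for all $j_1,j_2$. Indeed, if $M\ll K$ and $\pm_2\ne\pm_3$, the left side is $O(MK^{1/2})$ by the mean value theorem. In all other cases $|\Omega|\approx K^{3/2}$.

After a smooth cutoff, $MK^{1/2}/\Omega$ is thus bounded in $C_c^\infty$ as a function of $(\xi_1/M,\xi_2/K)$. By Fourier inversion there is a function $\Psi$, bounded in the Schwartz class, such that
\[
\int f_1f_2f_3\,d\al=\frac1{MK^{\frac12}}\int_{\R^2}\Psi(h)\,\Lambda\Big(f_1\big(\cdot-\tfrac{h_1}M\big),f_2\big(\cdot-\tfrac{h_2}K\big),f_3\Big)\,dh .
\]
By Lemma \ref{l:stable}, the identity \eqref{e:timeder} holds for these translates, with its error multiplied by $(1+|h|)^2$. We integrate it in $t$ and $h$ to obtain \eqref{e:three}.
\end{proof}

We call a function $I(t)$ \emph{negligible relative to $\Theta(t)$}, at frequency $N$, if for all $t\in[0,T]$,
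\[
\Big|\int_0^tI\,dt'\Big|\lesssim N^{-\delta}\big(\Theta(0)+\Theta(t)\big)+\int_0^tA^2\Theta\,dt' .
\]
Fix a nonzero real $\varphi\in C_c^\infty(-2,-\frac12)$, and let $P_N=\varphi(D/N)$.

\begin{lemma}\label{l:neg}
In settings (b) and (c), let $f$ and $\psi$ be $L^2$ waves of frequency $N$ and sizes $k$ and $k'$.
\begin{enumerate}
\item If $x\ge\frac32$ and $q\in C_c^\infty$, then $N^{\frac32-x}\int(q(D/N)X)f\psi\,d\al$ is negligible relative to $kk'$. The same holds for $\bar X$.
\item If $\mathcal R$ is a remainder of weight $j$, then $N^{\frac32-j}\int(P_N\mathcal R)\psi\,d\al$ is negligible relative to $k_Nk'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose $X$ into blocks $X_M$ with $M\lesssim N$. By Lemma \ref{l:waves} in setting (a), $X_M$ is an $L^\infty$ wave of size $AM^{x-1-\epsilon}$ and amplitude $O(M^{x-\epsilon})$. The coefficients of $kk'$ in the two terms of \eqref{e:three} therefore sum to at most
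\[
\sum_{M\lesssim N}(M/N)^{\frac12}M^{-\epsilon}\lesssim N^{-\epsilon}\qquad\text{and}\qquad A^2\sum_MM^{-\epsilon}\lesssim A^2 .
\]

(2) Move $P_N$, the derivatives and the factors $\varrho,\bar\varrho$ onto $\psi$, which remains a wave by Lemma \ref{l:stable}. We are left with the three basic types. Type (R0) is bounded directly, and type (R2) is covered by (1). For type (R1) we use the decomposition \eqref{e:pieces}.

For $X_K\tilde Y_K$ we regard $X_K$ as an $L^\infty$ wave. The lowest of the three frequencies is of order $N$, and $N^{\frac32-j}K^{j-1}\lesssim N^{\frac12}$ by \eqref{e:structure}. So the integrand in the last term of \eqref{e:three} is $O(A^2K^{-\epsilon}k_Kk')$, which sums to $O(A^2k_Nk')$. The boundary term is
\[
O\big((K/N)^{\frac12}K^{-\epsilon}k_Kk'\big).
\]
In (b) this sums to $O(N^{-\epsilon}k_Nk')$, because $k_K\lesssim(N/K)k_N$. In (c) we have $A\lesssim1$, so bounding the amplitude of $X_K$ by its size gains a factor $K^{-1}$, and the same conclusion holds.

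The pieces $X_N\tilde Y_M$ occur only in (c). By Lemma \ref{l:waves} in setting (b), $X_N$ is an $L^2$ wave of size $N^{x-s-\frac12}$. By Lemma \ref{l:stable}, $\tilde Y_M$ is an $L^\infty$ wave of size $M^{y+\frac12}k_M$. The product of the three sizes and $N^{\frac32-j}$ is at most $N^{1-s}M^{\frac12}k_Mk'$. Both terms of \eqref{e:three} gain at least $M^{-\frac12}$, and
\[
\sum_{M\ll N}N^{1-s}k_M\lesssim N^{1-s+\delta}k_N\le N^{-\delta}k_N .\qedhere
\]
\end{proof}

\section{Energy estimates for solutions and their differences}\label{s:energy}

In this section we prove Theorem \ref{t:energy} together with the following estimate.

\begin{proposition}\label{p:diff}
Let $u,u'$ be two solutions as in setting (c). Then
\[
\|u'-u\|_{L^\infty([0,T];\cH^{-1/2})}\le C\|u'(0)-u(0)\|_{\cH^{-1/2}},
\]
where $C$ depends only on $s,\epsilon,g$ and on upper bounds for $T$, $A_0$, $L$ and the $L^\infty_t\cH^s$ norms of $u$ and $u'$.
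\end{proposition}

By Gronwall's inequality, both results follow once we show that
\begin{equation}\label{e:goal}
\|v(t)\|_{\cH^\sigma}^2\lesssim\|v(0)\|_{\cH^\sigma}^2+\int_0^tA^2\|v\|_{\cH^\sigma}^2\,dt'
\end{equation}
in setting (b) with $u$ smooth, and in setting (c). Let $N_0$ be a large constant. For real $N\ge N_0$, put $w^N=P_Nw$ and $r^N=P_Nr$.

\subsection{The frequency localized equations}
Call a coefficient $\Gamma$ \emph{good} if $\int\Gamma f\psi\,d\al$ is negligible relative to $kk'$ for all $f,\psi$ as in Lemma \ref{l:neg}. A function that is $O(A^2)$ in $L^\infty$ is good. Good coefficients remain good after conjugation, and after multiplication by a monomial in $\rho$ or $\varrho$. For every monomial $m$, the coefficients
\begin{equation}\label{e:good}
\beta_\al,\qquad \cD\,m(\varrho),\qquad N^{-\frac12}\partial_\al\big(m(\varrho)\varrho_\al\big),\qquad N^{\frac32}\partial_N\big(m(\varrho)\varrho_\al\big)
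\end{equation}
are good, by Lemma \ref{l:neg}(1). For the first we use $b=B+\bar B$. For the second we use the chain rule and Lemma \ref{l:coeff}. The last two have the form $N^{-1/2}m(\varrho)\,q(D/N)\rho_{\al\al}+O(A^2)$, because $N\partial_NS_N$ is a multiplier supported in $|\xi|\approx N$.

Let $\phi_N$ be the kernel of $P_N$. Since $N\partial_N\phi_N=\partial_h(h\phi_N)$, Taylor's formula gives
\begin{align*}
P_N(af)&=aP_Nf-\int_0^1\!\!\int h\phi_N(h)\,a_\al(\al-\tau h)f(\al-h)\,dh\,d\tau,\\
P_N(af_\al)&=aP_Nf_\al-a_\al N\partial_NP_Nf+\int_0^1\!\!\int(1-\tau)h^2\phi_N(h)\,a_{\al\al}(\al-\tau h)f_\al(\al-h)\,dh\,d\tau .
\end{align*}
Apply $P_N$ to \eqref{e:system}, using the first formula for $a=\beta,d$ and the second for $a=c,\bar c$. The result is
\begin{equation}\label{e:local}
\left\{
\begin{aligned}
\cD w^N&=\tfrac12c\,r^N_\al-d\,r^N-\tfrac12c_\al N\partial_Nr^N+\mathcal E_1,\\
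\cD r^N&=2i\bar c\,w^N_{\al\al}-2i\bar c_\al N\partial_Nw^N_\al+N^{\frac12}\mathcal E_2 .
\end{aligned}
\right.
\end{equation}

We claim that $\int\mathcal E_n\psi\,d\al$ is negligible relative to $k_Nk'$ for $\psi$ as in Lemma \ref{l:neg}. For the remainders in \eqref{e:system} this is part (2) of that lemma. In the Taylor integrals we may localize $f$ to frequencies of order $N$, since $a$ has much lower frequency. A change of variable moves the translation from the coefficient onto the two waves. The claim then follows from Lemma \ref{l:stable}, because $\beta_\al$, $N^{-1/2}d_\al$ and $N^{-1/2}c_{\al\al}$ are good by \eqref{e:good}.

\subsection{Construction of the energy}
Define
\[
\lambda=\varrho^{2\sigma+1}\bar\varrho^{-2},\qquad \omega=|\lambda|^2,\qquad \gamma=\lambda_\al/\lambda,
\]
and
\[
E_N=\int4i\,(\lambda w^N)_\al\overline{\lambda w^N}+|\lambda r^N|^2\,d\al .
\]
The weight $\lambda$ is chosen so that
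\begin{equation}\label{e:weight}
\bar c\,(2\gamma+\bar\gamma)+\bar c_\al+2\bar d=2\sigma\bar c_\al .
\end{equation}
To check this, set $\ell=\varrho_\al/\varrho$ and substitute
\[
\gamma=(2\sigma+1)\ell-2\bar\ell,\qquad \bar c_\al=\bar c\,(2\ell+\bar\ell),\qquad \bar d=\bar c\,(\bar\ell-\ell).
\]

We have $iw^N_\al=|D|w^N$ and $\omega\approx1$, and $|\gamma|\lesssim\min(A,N^{1-\epsilon})$ by \eqref{e:moll}. So \eqref{e:comm} gives, for $N_0$ large,
\begin{equation}\label{e:coercive}
E_N=\int\omega\big(4\big||D|^{\frac12}w^N\big|^2+|r^N|^2\big)d\al+O\big(N^{1-\epsilon}\|w^N\|_2^2\big)\approx N\|w^N\|_2^2+\|r^N\|_2^2 .
\end{equation}
Let $\Pi$ be the projection onto $|\xi|\le2N_0$. Then, with constants independent of $N_0$,
\begin{equation}\label{e:total}
E:=\|\Pi v\|_{\cH^\sigma}^2+\int_{N_0}^\infty N^{2\sigma}E_N\,\frac{dN}N\approx\|v\|_{\cH^\sigma}^2 .
\end{equation}

\begin{lemma}\label{l:flux}
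Let $\Phi_N=4N^{2\sigma}\Re\int i\omega\bar c_\al w^N_\al\overline{r^N}\,d\al$. Then $N^{2\sigma}\frac d{dt}E_N+N\partial_N\Phi_N$ is negligible relative to $e_N^2$.
\end{lemma}

\begin{proof}
We drop the superscript $N$, and write $\simeq$ for equality up to terms negligible relative to $Nk_N^2=N^{-2\sigma}e_N^2$. The functions $w$, $r$ and $w_\al+\gamma w$ are waves of sizes $k_N$, $N^{1/2}k_N$ and $Nk_N$. In the last of these, $\gamma w$ goes into $f^0$. Since $\beta$ is real,
\[
\frac d{dt}E_N=\Re\int8i\,(\lambda w)_\al\overline{\cD(\lambda w)}+2\,\cD(\lambda r)\,\overline{\lambda r}+\beta_\al|\lambda r|^2\,d\al .
\]
The coefficients $\beta_\al$ and $\cD\lambda$ are good, so
\[
\frac d{dt}E_N\simeq\Re\int8i\omega\,(w_\al+\gamma w)\overline{\cD w}+2\omega\,(\cD r)\,\bar r\,d\al .
\]
Insert \eqref{e:local}. The terms with $\mathcal E_1$ and $\mathcal E_2$ are negligible. So are those with the coefficients $\gamma\bar d$ and $\gamma\bar c_\al$, which are $O(A^2)$. This leaves
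\[
\frac d{dt}E_N\simeq4\Re\int i\omega\Big(\bar c\,(w_\al\bar r)_\al+\bar c\gamma\,w\bar r_\al-2\bar d\,w_\al\bar r-\bar c_\al N\partial_N(w_\al\bar r)\Big)d\al .
\]
Integrate the first two terms by parts, using $\omega_\al=(\gamma+\bar\gamma)\omega$. The term $(\omega\bar c\gamma)_\al w\bar r$ is negligible, by the third entry of \eqref{e:good}. By \eqref{e:weight}, the other terms combine to give
\[
\frac d{dt}E_N\simeq-4\Re\int i\omega\bar c_\al\,(2\sigma+N\partial_N)(w_\al\bar r)\,d\al .
\]
The right side differs from $-N^{1-2\sigma}\partial_N\Phi_N$ only by the term in which $N\partial_N$ falls on $\omega\bar c_\al$. That term is negligible, by the last entry of \eqref{e:good}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:energy} and Proposition \ref{p:diff}]
The products in \eqref{e:poly} are holomorphic, so only frequencies $|\xi|\le2N_0$ of each factor contribute to $\Pi v_t$. In setting (b) we estimate the factors $F,F_\al,G_\al$ in $L^2$, and in setting (c) we estimate a difference in $L^2$. The other factor is estimated in $L^\infty$. This gives
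\[
\|\Pi v_t\|_{\cH^\sigma}\le C(N_0)\|v\|_{\cH^\sigma}.
\]
Next, $|\Phi_{N_0}|\le C(N_0)\|v\|_{\cH^\sigma}^2$. Also $\Phi_N\to0$ uniformly in time as $N\to\infty$, because $v\in C_t\cH^{\sigma+1}$.

We integrate the conclusion of Lemma \ref{l:flux} against $dN/N$ over $[N_0,\infty)$. By \eqref{e:env},
\[
E(t)\le E(0)+CN_0^{-\delta}\big(\|v(0)\|_{\cH^\sigma}^2+\|v(t)\|_{\cH^\sigma}^2\big)+C(N_0)\int_0^tA^2\|v\|_{\cH^\sigma}^2\,dt',
\]
where $C$ does not depend on $N_0$. For $N_0$ large, \eqref{e:total} gives \eqref{e:goal}.
\end{proof}

\section{The proof of local well-posedness}\label{s:lwp}

We prove the assertions of Theorem \ref{t:main} for the system \eqref{e:poly} with arbitrary admissible data $u_0\in\cH^s$, and return to $(\W,R)$ at the end. The passage from smooth to rough solutions is the usual frequency envelope argument; see \cite{primer,ABITZ}.

By \eqref{e:mult}, $\mathcal N$ is a continuous polynomial map from $\cH^s$ to $\cH^{s-3/2}$. For the same reason, $L\le C\|u'-u\|_{L^\infty_t\cH^{3/2}}$ when $u$ and $u'$ lie in a bounded subset of $L^\infty_t\cH^{3/2}$.

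\begin{proof}[Proof of Theorem \ref{t:main}]
There are five steps.

\textbf{(1) Existence of smooth solutions.}
Let $u_0$ be smooth, and for $0<\nu\le1$ consider $u_t=\mathcal N(u)+\nu u_{\al\al}$. The heat semigroup gains $\frac32$ derivatives at the integrable cost $t^{-3/4}$. The contraction principle therefore gives a solution, which persists and stays smooth while its $\cH^3$ norm is bounded.

We claim that the energy \eqref{e:total} of setting (b), for any index $\sigma\ge3$, satisfies
\begin{equation}\label{e:viscous}
\frac d{dt}E\le C\big(\sigma,\|u\|_{\cH^3},A_0\big)E
\end{equation}
uniformly in $\nu$. The contribution of $\mathcal N(u)$ to $\frac d{dt}E$ is given by the fixed time calculation of Section \ref{s:energy}. We now have $\|X_K\|_\infty\le CK^{x-3}$. Hence the coefficients \eqref{e:good} are bounded, and the proof of \eqref{e:crude} gives $\|\mathcal R\|_2\le CN^{j-3/2}k_N$. Every discarded term is then bounded by H\"older's inequality, without Section \ref{s:normal}.

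The viscosity contributes to $\frac d{dt}E_N$ in two ways. Through $\lambda_t$ it adds $O(E_N)$, since $\varrho_{\al\al}$ is bounded. Through $w_t$ and $r_t$ it adds
\[
\nu\Re\int8i\omega\,(w^N_\al+\gamma w^N)\overline{w^N_{\al\al}}+2\omega\,r^N_{\al\al}\overline{r^N}\,d\al\le\nu(-C^{-1}N^2+CN)E_N\le C'E_N,
\]
by the commutator argument used for \eqref{e:coercive}. This proves \eqref{e:viscous}.

The $\cH^3$ norm also bounds $u_t$ in $\cH^1\subset C^\epsilon\times C^\epsilon$, and so controls the change in $A_0$. A continuity argument with $\sigma=3$ gives a lifespan that depends only on $\|u_0\|_{\cH^3}$ and $A_0(u_0)$. On this interval \eqref{e:viscous} bounds every Sobolev norm uniformly in $\nu$. As $\nu\to0$, a subsequence converges weakly, and locally uniformly together with all $\al$-derivatives. Since $\nP$ is weakly continuous on $L^2$, the limit is a smooth solution of \eqref{e:poly}.

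Proposition \ref{p:diff} shows that solutions in $C_t\cH^{3/2}$, and in particular smooth ones, are unique.

\textbf{(2) Uniform bounds for smooth solutions.}
By Sobolev embedding, $A\lesssim1+\|u\|_{\cH^s}$. A bound for $u$ in $\cH^s$ also bounds $u_t$ in $\cH^{s-3/2}$. By interpolation, $u$ is then H\"older continuous in time with values in $\cH^1$, so $A_0$ at most doubles on a short interval.

Theorem \ref{t:energy} and a continuity argument now give a time $T>0$, depending only on upper bounds for $\|u_0\|_{\cH^s}$ and $A_0(u_0)$, such that
\begin{equation}\label{e:uniform}
\|u\|_{C([0,T];\cH^{\tau})}\le C\big(\tau,A_0(u_0)\big)\|u_0\|_{\cH^{\tau}}\qquad\text{for all }\tau\ge s .
\end{equation}
The smooth solution does exist up to time $T$, by step (1) and this bound with $\tau\ge3$.

\textbf{(3) A weak Lipschitz bound.}
Let $\mathcal B$ be a small $\cH^s$ ball around given admissible data, so that step (2) applies with a single $T$ to all smooth data in $\mathcal B$. We claim that the solutions with smooth data $u_0,u_0'\in\mathcal B$ satisfy
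\begin{equation}\label{e:lip}
\|u'-u\|_{C([0,T];\cH^{-1/2})}\le C(\mathcal B)\|u_0'-u_0\|_{\cH^{-1/2}} .
\end{equation}
Join $u_0$ to $u_0'$ by a segment. By \eqref{e:uniform}, the solutions with data on this segment are bounded in $C_t\cH^3$. By Proposition \ref{p:diff} they depend continuously on the data in $C_t\cH^{-1/2}$, and hence in $C_t\cH^{3/2}$ by interpolation.

We can therefore divide the segment into finitely many pieces so that $L\le1$ for the two endpoints of each piece. On each piece, Proposition \ref{p:diff} holds with a constant depending only on $\mathcal B$. Summing over the pieces gives \eqref{e:lip}.

\textbf{(4) Rough solutions and continuous dependence.}
Let $u_0$ lie in the ball concentric with $\mathcal B$ of half the radius. Let $\Delta_j$, $j\ge0$, be the sharp dyadic projections. For $n$ large, uniformly in $u_0$, the smooth data $\sum_{j\le n}\Delta_ju_0$ lie in $\mathcal B$. Let $u^n$ be the corresponding solutions, and put
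\[
\theta_n=\sum_j2^{-|n-j|/2}\|\Delta_ju_0\|_{\cH^s}.
\]
By \eqref{e:uniform} and \eqref{e:lip},
\[
\|u^n\|_{C_t\cH^{s+1}}\lesssim2^n\theta_n,\qquad \|u^{n+1}-u^n\|_{C_t\cH^{-1/2}}\lesssim2^{-n(s+\frac12)}\theta_n .
\]
Hence $\|\Delta_j(u^{n+1}-u^n)\|_{C_t\cH^s}\lesssim2^{-|j-n|}\theta_n$. By Young's inequality, $u^n$ converges in $C([0,T];\cH^s)$ to a limit $u$, and
\begin{equation}\label{e:tail}
\|u-u^n\|_{C_t\cH^s}^2\lesssim\sum_{l\ge n}\theta_l^2 .
\end{equation}
The limit solves \eqref{e:poly} and satisfies \eqref{e:uniform} with $\tau=s$. If $u_0$ is smooth, it is the smooth solution, by \eqref{e:lip}.

For fixed $n$, the map $u_0\mapsto u^n$ is continuous from $\cH^s$ to $C_t\cH^s$, by \eqref{e:uniform}, \eqref{e:lip} and interpolation. The right side of \eqref{e:tail} tends to zero uniformly on compact sets of data. So $u_0\mapsto u$ is continuous. In particular, $u$ is the limit of every sequence of smooth solutions whose data converge to $u_0$ in $\cH^s$.

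\textbf{(5) Continuation, and return to $(\W,R)$.}
Iterating the construction gives a solution on a maximal interval $[0,T^*)$. On each compact subinterval it is a limit of smooth solutions in $C_t\cH^s$. Since $\epsilon<s-1$, the control norms converge too, so \eqref{e:energy} holds for $u$. Suppose that $T^*<\infty$, that $A_0$ is bounded, and that $A\in L^2(0,T^*)$. Then $\|u\|_{\cH^s}$ is bounded on $[0,T^*)$. The lifespan in step (2) is thus bounded below, and $u$ extends past $T^*$, a contradiction.

Finally, if $\mathcal A_0(\W_0,R_0)$ is small, then $\rho_0=(1+\W_0)^{-1/2}$ is given by a power series, and $u_0$ is admissible. By Moser's estimate, the maps $\W_0\mapsto\rho_0-1$ and $\rho-1\mapsto\W=\rho^{-2}-1$ are continuous in $H^{s+1/2}$ and satisfy linear bounds there. By the chain rule, bounds for $\mathcal A_0$ and $(1+\W)^{-1}$ give a bound for $A_0$ and the inequality $A\lesssim1+\mathcal A_1$. All four assertions therefore carry over to \eqref{e:WR}.
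\end{proof}

\appendix

\section{Product and commutator estimates}\label{s:app}

The following facts hold on $\R$ and on $\T$; see \cite[Chapter 2]{BCD}. Bernstein's inequality states that $\|f\|_\infty\lesssim N^{1/2}\|f\|_2$ if $f$ has spectrum in $|\xi|\lesssim N$ and $N\ge1$. The paraproduct decomposition gives
\begin{align}
\|f\psi\|_Z&\lesssim\|f\|_\infty\|\psi\|_Z+\|f\|_Z\|\psi\|_\infty,&&Z=H^\tau\text{ or }C^\tau,\ \tau>0,\label{e:tame}\\
\|f_\al\psi\|_{H^\tau}&\lesssim\|f\|_\infty\|\psi\|_{H^{\tau+1}}+\|f\|_{H^{\tau+1}}\|\psi\|_\infty,&&\tau>0,\label{e:tame2}\\
\|f\psi\|_{H^\tau}&\lesssim\|f\|_{H^{\tau'}}\|\psi\|_{H^\tau},&&\tau'>\tfrac12,\ |\tau|\le\tau'.\label{e:mult}
\end{align}
Moser's estimate concerns a function $\mathcal F$ that vanishes at $0$ and is smooth near a compact set containing $0$ and the range of $f$. For $\tau>\frac12$ it states that $\|\mathcal F(f)\|_{H^\tau}\lesssim\|f\|_{H^\tau}$, and that $f\mapsto\mathcal F(f)$ is continuous in $H^\tau$.

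For $q\in C_c^\infty$, the multiplier $q(D/N)$ is convolution over $\R$ with $N\check q(Nh)$, also when it acts on periodic functions. It follows that
\begin{equation}\label{e:comm}
\|[q(D/N),a]f\|_p\lesssim N^{-1}\|a_\al\|_\infty\|f\|_p,\qquad 1\le p\le\infty .
\end{equation}
On functions with spectrum in $|\xi|\approx N$, the operator $|D|^\tau$ agrees with $N^\tau q(D/N)$ for such a $q$.

\begin{thebibliography}{99}

\bibitem{AIT} A. Ai, M. Ifrim and D. Tataru. Two-dimensional gravity waves at low regularity I: Energy estimates. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 43 (2026), 541--614.

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily. Nonlinear interpolation and the flow map of quasilinear equations. arXiv:2410.06909.

\bibitem{ABZ} T. Alazard, N. Burq and C. Zuily. On the water-wave equations with surface tension. \emph{Duke Math. J.} 158 (2011), 413--499.

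\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem{CET} P. Constantin, W. E and E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{dPN} T. de Poyferr\'e and Q.-H. Nguyen. Strichartz estimates and local existence for the gravity-capillary waves with non-Lipschitz initial velocity. \emph{J. Differential Equations} 261 (2016), 396--438.

\bibitem{Dy} A. I. Dyachenko. On the dynamics of an ideal fluid with a free surface. \emph{Dokl. Math.} 63 (2001), 115--117.

\bibitem{DDLZ} A. I. Dyachenko, S. A. Dyachenko, P. M. Lushnikov and V. E. Zakharov. Dynamics of poles in 2D hydrodynamics with free surface: new constants of motion. arXiv:1809.09584.

\bibitem{HIT} J. K. Hunter, M. Ifrim and D. Tataru. Two dimensional water waves in holomorphic coordinates. \emph{Comm. Math. Phys.} 346 (2016), 483--552.

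\bibitem{IT} M. Ifrim and D. Tataru. The lifespan of small data solutions in two dimensional capillary water waves. \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1279--1346.

\bibitem{primer} M. Ifrim and D. Tataru. Local well-posedness for quasi-linear problems: a primer. \emph{Bull. Amer. Math. Soc.} 60 (2023), 167--194.

\bibitem{MPV} L. Molinet, D. Pilod and S. Vento. On well-posedness for some dispersive perturbations of Burgers' equation. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 35 (2018), 1719--1756.

\bibitem{Ng} H. Q. Nguyen. A sharp Cauchy theory for the 2D gravity-capillary waves. \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 34 (2017), 1793--1836.

\bibitem{Wan} L. Wan. Low regularity well-posedness for two-dimensional deep water waves. arXiv:2410.05201.

\bibitem{WY} L. Wan and J. Yang. Low regularity well-posedness for two-dimensional hydroelastic waves. arXiv:2512.22040.

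\end{thebibliography}

\end{document}
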